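\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rest}{{\restriction}}
\newcommand{\NoS}{N\omega\mbox{-}S_{\kappa,\lambda}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}

\title{$\omega$-CLUBS OF $P_\kappa(\lambda)$ : DIAMONDS ON EARTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a regular uncountable cardinal, $\lambda>\kappa$ a cardinal, and $u(\kappa,\lambda)$ the cofinality of $(P_\kappa(\lambda),\subseteq)$. We show in ZFC, with no further assumption on $\kappa$ or $\lambda$, that the largest number of pairwise disjoint sets positive for the $\omega$-club filter on $P_\kappa(\lambda)$ is exactly $u(\kappa,\lambda)^{\aleph_0}$, and that Jech's two-cardinal diamond holds for this filter if and only if $2^{<\kappa}\leq u(\kappa,\lambda)^{\aleph_0}$. In particular, $P_\kappa(\lambda)$ always splits into $u(\kappa,\lambda)^{\aleph_0}$ stationary sets. When $2^{<\kappa}$ is regular, we deduce that $\diamondsuit_{\kappa,\lambda}$ holds just in case every club has size $\lambda^{<\kappa}$.
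\end{abstract}

\section{Introduction}

Throughout, $\kappa$ is a regular uncountable cardinal and $\lambda$ is a cardinal greater than $\kappa$. Undefined notions are explained in Section 2.

\subsection{How many pieces ?}

Menas \cite{Men} conjectured that each stationary subset of $P_\kappa(\lambda)$ splits into $\lambda^{<\kappa}$ stationary sets. This can fail because the set has too few elements (Baumgartner and Taylor \cite{BT}), and even when size is no obstacle (Gitik \cite{Git}). The problem remains for $P_\kappa(\lambda)$ itself. Shioya \cite{Shi1} split it into $\lambda^{\aleph_0}$ stationary sets, and Usuba \cite{Usu} into $\lambda^+$ stationary sets in case $\cf(\lambda)<\kappa$. From the standpoint of pcf theory, advocated by Matet in \cite{Revisited}, \cite{Heaven} and \cite{Earth}, the number to aim for is $u(\kappa,\lambda)$, which may exceed both.

\subsection{Diamonds for free}

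A strong reason for $P_\kappa(\lambda)$ to split is Jech's principle $\diamondsuit_{\kappa,\lambda}$ \cite{Jech}. Unlike $\diamondsuit_\kappa$, it is often provable. It holds if $2^{<\kappa}<\lambda$ (Donder and Matet \cite{DM}), if $\kappa=\omega_1$ (Shelah, see \cite{Shi2}), and more generally if $2^{<\kappa}=2^{\aleph_0}$ (Shioya \cite{Shi2}). Matet \cite{Guess} obtained further cases from club guessing and good points. We look for a condition that is both sufficient and necessary.

\subsection{Two obstacles on the road to $u(\kappa,\lambda)$}

The strategy of \cite{Earth} is to prove that the $\mu$-club filters on $P_\kappa(\lambda)$ and $P_\kappa(u(\kappa,\lambda))$ are isomorphic, and then to import nonsaturation from the larger space. The isomorphisms, called shuttles, are made from scales. Two things stand in the way. First, it is not known whether the lengths of scales always reach $u(\kappa,\lambda)$. This is the $\cov$ vs.\ $\pp$ problem. Second, almost all points of cofinality $\kappa$ of the scale have to be good, which may fail for some $\kappa$ and is an open problem for others.

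We get around both obstacles for $\mu=\omega$. Our maps, called ferries, may take values of size as large as $\kappa^{+3}$, and for this ZFC supplies enough good points. Moreover, they need only reach a cardinal $\pi$ with $\pi^{\aleph_0}\geq u(\kappa,\lambda)$, and for this the solved part of the $\cov$ vs.\ $\pp$ problem suffices.

\subsection{The harvest}

Call a subset of $P_\kappa(\lambda)$ {\it $\omega$-stationary} if it meets every $\omega$-club. Such a set is stationary. Here is the main result.

\begin{Th}\label{main}
\begin{enumerate}[\rm (i)]
\item $P_\kappa(\lambda)$ can be partitioned into $u(\kappa,\lambda)^{\aleph_0}$ many $\omega$-stationary sets, and not into more.
\item $\diamondsuit_{\kappa,\lambda}[\NoS]$ holds if and only if $2^{<\kappa}\leq u(\kappa,\lambda)^{\aleph_0}$.
\end{enumerate}
\end{Th}

For example, $\diamondsuit_{\omega_2,\aleph_\omega}$ follows from $2^{\aleph_1}\leq\aleph_\omega^{\aleph_0}$, and $\diamondsuit_{\omega_2,\aleph_{\omega_1}}$ from $2^{\aleph_1}\leq\pp(\aleph_{\omega_1})$.

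In Section 5 we pass to the ordinary club filter. If $0^\sharp$ does not exist, both parts of Theorem \ref{main} hold for it verbatim, so ZFC cannot do better there. In any case, if $2^{<\kappa}$ is regular, then the only possible obstruction to $\diamondsuit_{\kappa,\lambda}$, or to a partition into $\lambda^{<\kappa}$ stationary sets, is a club with too few elements.

Section 6 deals with arbitrary positive sets. It shows for instance that if $2\leq n<\omega$ and $\omega_n<\lambda<\aleph_{\omega_1}$, then every stationary subset of $P_{\omega_n}(\lambda)$ splits into $u(\omega_n,\lambda)$ stationary sets. The pseudo-Kurepa families of \cite{Earth} are available in this range for $n\geq4$.

\subsection{Debts}

Section 3 is a black box in the sense of Shelah, proved by games of Namba type. Reading information off a ladder is the method of \cite{Shi1} and \cite{Shi2}, and games that control the gaps of a set were used by Foreman and Todorcevic \cite{FT}. Lemma \ref{thin} adapts the tree-thinning argument of Foreman and Magidor \cite{FM}. The map in Lemma \ref{scaleferry} is given by the formula that Matet uses for shuttles \cite[Fact 4.3]{Earth}. The argument of Section 6 is related to those of Cummings \cite{Cum} and Burke and Matsubara \cite{BM}.

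\section{Ferries}

\subsection{$\omega$-clubs}

We write $P_\tau(X)$ for the set of subsets of $X$ of size less than $\tau$, and $E^\pi_\tau$ for the set of ordinals below $\pi$ of cofinality $\tau$. The least size of a cofinal subset of $(P_\kappa(\lambda),\subseteq)$ is $u(\kappa,\lambda)$. Recall that $u(\kappa,\lambda)\geq\lambda$, with strict inequality if $\cf(\lambda)<\kappa$, and that $\lambda^{<\kappa}=\max\{2^{<\kappa},u(\kappa,\lambda)\}$.

An {\it $\omega$-club} is a cofinal subset of $P_\kappa(\lambda)$ closed under unions of increasing $\omega$-sequences. (Increasing sequences of sets are allowed to have repetitions.) The sets that miss some $\omega$-club form the ideal $\NoS$, which extends the nonstationary ideal $NS_{\kappa,\lambda}$. Ideals are proper, and $J^+$ is the collection of sets not in $J$. An ideal on $P_\kappa(\lambda)$ is {\it fine} if it contains all noncofinal sets.

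For such an ideal $J$, $\diamondsuit_{\kappa,\lambda}[J]$ says that there is $\langle g_a:a\in P_\kappa(\lambda)\rangle$ such that $\{a:g_a=B\cap a\}\in J^+$ for every $B\subseteq\lambda$. We abbreviate $\diamondsuit_{\kappa,\lambda}[NS_{\kappa,\lambda}]$ to $\diamondsuit_{\kappa,\lambda}$.

\begin{Obs}\label{easy}
\begin{enumerate}[\rm (i)]
\item Some $\omega$-club has size at most $u(\kappa,\lambda)^{\aleph_0}$.
\item If $J$ is fine and $\diamondsuit_{\kappa,\lambda}[J]$ holds, then $J^+$ has $\lambda^{<\kappa}$ pairwise disjoint members.
\end{enumerate}
\end{Obs}

{\bf Proof.} For (i), take all countable unions of members of a cofinal family of least size. For (ii), take the sets $\{a:g_a=B\}$ for $B\in P_\kappa(\lambda)$. \hfill$\square$

\subsection{Scales}

In this paper, a {\it scale over} a singular cardinal $\theta$ with $\kappa<\theta\leq\lambda$ consists of
\begin{itemize}
\item a set $A\subseteq\theta$ of regular cardinals with $\sup A=\theta$ and $|A|<\min\{\kappa,\min A\}$ ;
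\item an ideal $I$ on $A$ containing the bounded subsets of $A$ ;
\item a sequence $\langle f_\alpha:\alpha<\rho\rangle$, of regular {\it length} $\rho$, that is increasing and cofinal in $(\prod A,<_I)$.
\end{itemize}
Note that $\kappa^{+4}<\theta<\rho$. The scale is {\it $\omega_1$-complete} if $I$ is. When $\omega_1\leq\cf(\theta)<\kappa$, the supremum of the lengths of the $\omega_1$-complete scales over $\theta$ is denoted by $\pp_{\Gamma(\kappa,\omega_1)}(\theta)$.

A limit ordinal $\delta<\rho$ is {\it good} if there are a cofinal $X\subseteq\delta$ and sets $Z_\xi\in I$ for $\xi\in X$ such that $f_\xi(i)<f_\zeta(i)$ for all $\xi<\zeta$ in $X$ and all $i\in A\setminus(Z_\xi\cup Z_\zeta)$.

\begin{fact}\label{good} {\rm (Shelah ; see \cite[Fact 3.3 (i)(a)]{Earth})} For any scale of length $\rho$, there is a club $C\subseteq\rho$ all of whose members of cofinality $\kappa^{+4}$ are good.
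\end{fact}

\begin{Obs}\label{bounded} Let $\delta$ be a good point of a scale, and $a$ a set. If $|A|$ and $|a|$ are less than $\cf(\delta)$, then $\{\alpha<\delta:f_\alpha^{-1}(a)\in I^+\}$ is bounded in $\delta$.
\end{Obs}

{\bf Proof.} Suppose not, and let $X$ and $\langle Z_\xi:\xi\in X\rangle$ witness goodness. For $j<\cf(\delta)$, choose inductively $\xi_j<\alpha_j<\zeta_j$ so that $\xi_j,\zeta_j\in X$, $f_{\alpha_j}^{-1}(a)\in I^+$, and $\zeta_j<\xi_k$ for $j<k$. Pick $i_j\in A\setminus(Z_{\xi_j}\cup Z_{\zeta_j})$ with
$$f_{\xi_j}(i_j)<f_{\alpha_j}(i_j)<f_{\zeta_j}(i_j)\quad\mbox{and}\quad f_{\alpha_j}(i_j)\in a.$$
If $j<k$ and $i_j=i_k=i$, then $f_{\alpha_j}(i)<f_{\zeta_j}(i)<f_{\xi_k}(i)<f_{\alpha_k}(i)$. Hence $j\mapsto(i_j,f_{\alpha_j}(i_j))$ is an injection of $\cf(\delta)$ into $A\times a$, which is impossible. \hfill$\square$

\medskip

For a cardinal $\nu\geq\kappa$, $\cov(\nu,\kappa,\kappa,\omega_1)$ is the least size of a family $F\subseteq P_\kappa(\nu)$ such that each member of $P_\kappa(\nu)$ is covered by countably many members of $F$. Clearly,
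\begin{equation}\label{ucov}
u(\kappa,\nu)\leq\cov(\nu,\kappa,\kappa,\omega_1)^{\aleph_0}.
\end{equation}

\begin{fact}\label{covpp} Suppose that $\kappa>\omega_1$.
\begin{enumerate}[\rm (i)]
\item {\rm (Shelah \cite[Chapter II, Theorem 5.4]{She})} For any cardinal $\nu$ with $\kappa\leq\nu\leq\lambda$,
$$\nu+\cov(\nu,\kappa,\kappa,\omega_1)=\nu+\sup\{\pp_{\Gamma(\kappa,\omega_1)}(\theta):\omega_1\leq\cf(\theta)<\kappa<\theta\leq\nu\}.$$
\item {\rm (Eisworth ; see \cite[Fact 3.13]{Earth})} Let $\omega_1\leq\cf(\theta)<\kappa<\theta\leq\lambda$, and put $\sigma=\pp_{\Gamma(\kappa,\omega_1)}(\theta)$. If $\sigma$ is regular and exceeds $u(\kappa,\nu)$ whenever $\kappa\leq\nu<\theta$, then some $\omega_1$-complete scale over $\theta$ has length $\sigma$.
\end{enumerate}
\end{fact}

\subsection{Travelling with excess luggage}

Let $\tau\geq\kappa$ be a regular cardinal, and $\pi$ a cardinal. A {\it $(\tau,\pi)$-ferry} is a function $\varphi:P_\kappa(\lambda)\to P_\tau(\pi)$ such that
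\begin{enumerate}[\rm (a)]
\item $a\subseteq a'$ implies $\varphi(a)\subseteq\varphi(a')$ ;
\item $\varphi(\bigcup_n a_n)=\bigcup_n\varphi(a_n)$ for every increasing sequence $\langle a_n:n<\omega\rangle$ ;
\item each $\alpha<\pi$ belongs to some $\varphi(a)$.
\end{enumerate}
The identity is a $(\kappa,\lambda)$-ferry. Call $\pi$ {\it reachable} if there is a $(\kappa^{+4},\pi)$-ferry. Any cardinal $\pi'$ below a reachable cardinal is reachable, as witnessed by $a\mapsto\varphi(a)\cap\pi'$.

\begin{Lem}\label{scaleferry} The length $\rho$ of any $\omega_1$-complete scale is reachable.
\end{Lem}

{\bf Proof.} Take $C$ as in Fact \ref{good}, and set
$$\varphi(a)=\{\alpha\in C:f_\alpha^{-1}(a)\in I^+\}.$$
Then (a) is clear, and (b) holds because $I$ is $\omega_1$-complete. Each $\alpha\in C$ lies in $\varphi(\ran(f_\alpha))$. If $\varphi(a)$ had a subset of order type $\kappa^{+4}$, its supremum would be a good point, contrary to Observation \ref{bounded}. So $|\varphi(a)|<\kappa^{+4}$. It remains to identify $C$ with $\rho$. \hfill$\square$

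\begin{Lem}\label{singferry} If $\pi$ is singular and every smaller cardinal is reachable, then so is $\pi$.
\end{Lem}

{\bf Proof.} Let $\langle\pi_i:i<\cf(\pi)\rangle$ be a sequence of smaller cardinals cofinal in $\pi$. Choose a $(\kappa^{+4},\cf(\pi))$-ferry $\psi$, and a $(\kappa^{+4},\pi_i)$-ferry $\varphi_i$ for each $i$. Put $\varphi(a)=\bigcup_{i\in\psi(a)}\varphi_i(a)$. This set has size less than $\kappa^{+4}$, and (a) is clear. If $a$ is the increasing union of the $a_n$, $i\in\psi(a)$ and $\alpha\in\varphi_i(a)$, then $i\in\psi(a_n)$ and $\alpha\in\varphi_i(a_n)$ for large $n$. This gives (b). For (c), given $\alpha<\pi_i$, take $a$ so large that $i\in\psi(a)$ and $\alpha\in\varphi_i(a)$. \hfill$\square$

\begin{Pro}\label{ferry} There are a regular $\tau\geq\kappa$, a cardinal $\pi>\tau$ with $\pi^{\aleph_0}\geq u(\kappa,\lambda)$, and a $(\tau,\pi)$-ferry.
\end{Pro}

{\bf Proof.} Put $\sigma=\cov(\lambda,\kappa,\kappa,\omega_1)$. If $\sigma\leq\lambda$, which is the case when $\kappa=\omega_1$, then by (\ref{ucov}) the identity will do.

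Assume that $\sigma>\lambda$. By Fact \ref{covpp} (i), $\sigma$ is the supremum of the lengths of the $\omega_1$-complete scales. Hence $\kappa^{+4}<\lambda$, and by Lemma \ref{scaleferry}, all cardinals below $\sigma$ are reachable. By (\ref{ucov}), it is enough to find a reachable $\pi\geq\lambda$ with $\pi^{\aleph_0}\geq\sigma$. So we may assume that $\nu^{\aleph_0}<\sigma$ for every cardinal $\nu<\sigma$, and we show that $\sigma$ itself is reachable.

If $\sigma$ is a successor cardinal, the supremum is attained. If $\sigma$ is singular, Lemma \ref{singferry} applies. Suppose that $\sigma$ is weakly inaccessible. As $\sigma$ is regular and greater than $\lambda$, there is a least $\theta$ with $\omega_1\leq\cf(\theta)<\kappa<\theta\leq\lambda$ and $\pp_{\Gamma(\kappa,\omega_1)}(\theta)=\sigma$. For $\kappa\leq\nu<\theta$, Fact \ref{covpp} (i) and the regularity of $\sigma$ give $\cov(\nu,\kappa,\kappa,\omega_1)<\sigma$, and therefore $u(\kappa,\nu)<\sigma$ by (\ref{ucov}). Now apply Fact \ref{covpp} (ii) and Lemma \ref{scaleferry}. \hfill$\square$

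\section{Message in a bottle}

In this section, $\tau$ is a regular uncountable cardinal, and $\pi>\tau$ a cardinal. A {\it hull function} is a map $G:{}^{<\omega}\pi\to P_\tau(\pi)$ such that $\ran(s)\subseteq G(s)\subseteq G(t)$ whenever $s\subseteq t$. For $b\in{}^\omega\pi$, put $G_b=\bigcup_n G(b\rest n)$.

The next theorem says that $G_b$ can carry a message about $b$ to a reader who does not know $G$.

\begin{Th}\label{decode} There is $d:P(\pi)\to{}^\omega\pi$ such that for every hull function $G$ and every $m:{}^{<\omega}\pi\to\pi$, some $b\in{}^\omega\pi$ satisfies
$$d(G_b)=\langle m(b\rest n):n<\omega\rangle.$$
\end{Th}

We treat regular and singular $\pi$ separately. For the rest of the paper, fix a bijection $n\mapsto(n',n'')$ from $\omega$ onto $\omega\times\omega$ such that $n'\leq n$ for all $n$.

\subsection{Regular $\pi$}

\begin{fact}\label{guess} {\rm (Shelah \cite[Chapter III]{She})} If $\pi\geq\omega_2$ is regular, then one can assign to each $\delta\in E^\pi_\omega$ a strictly increasing, cofinal $\eta_\delta:\omega\to\delta$ so that every club of $\pi$ includes $\ran(\eta_\delta)$ for some $\delta$.
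\end{fact}

{\bf Proof of Theorem \ref{decode} for regular $\pi$.} Fix such ladders $\eta_\delta$, and a partition $\langle S_\xi:\xi<\pi\rangle$ of $E^\pi_\tau$ into stationary sets. For $y\subseteq\pi$, let $d(y)(n)=\xi$ if $\delta=\sup y$ lies in $E^\pi_\omega$ and $\min(y\setminus\eta_\delta(n))\in S_\xi$. If there is no such $\xi$, let $d(y)(n)=0$.

Given $G$ and $m$, consider the following game of length $\omega$. In round $n$, player I plays a club $D_n\subseteq\pi$, and II answers with a pair $(\beta_n,\gamma_n)$ such that
$$\gamma_n<\beta_n\in D_n\cap S_{m(\langle\beta_k:k<n\rangle)}.$$
Setting $b=\langle\beta_n:n<\omega\rangle$, II wins if $G_b\cap\beta_n\subseteq\gamma_n$ for all $n$.

\medskip

{\bf Claim.} II has a winning strategy.

\medskip

{\bf Proof of the claim.} If II loses, she does so at a finite stage, so the game is determined. Let $\Sigma$ be a strategy for I, viewed as a function from finite sequences of pairs to clubs. For $\beta\in E^\pi_\tau$, fix a cofinal $c_\beta\subseteq\beta$ of size $\tau$. Choose $\beta_n\in S_{m(\langle\beta_k:k<n\rangle)}$ inductively so that it lies in each of the clubs
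$$\Sigma((\beta_0,\gamma_0),\dots,(\beta_{n-1},\gamma_{n-1})),\quad\mbox{where }\gamma_k\in c_{\beta_k}\mbox{ for }k<n.$$
This is possible, as there are at most $\tau<\pi$ such clubs. For the resulting $b$ we have $|G_b|<\tau$, so for each $n$ there is $\gamma_n\in c_{\beta_n}$ with $G_b\cap\beta_n\subseteq\gamma_n$. The moves $(\beta_n,\gamma_n)$ are legal against $\Sigma$ and defeat it. The claim is proved.

\medskip

Fix a winning strategy for II. At any position consistent with it, the ordinals $\beta$ that it can produce in the next round form a stationary set, since I may play any club. By Fodor's lemma, stationarily many of them can be produced together with one and the same $\gamma$. Select a move of I for each of these $\beta$, and repeat. We obtain a tree $T\subseteq{}^{<\omega}\pi$ and ordinals $\gamma_s<\pi$ for $s\in T$ such that
\begin{itemize}
\item for $s\in T$, the set $W_s=\{\beta:s^\frown\beta\in T\}$ is unbounded in $\pi$ and included in $S_{m(s)}$ ;
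\item $G_b\cap b(n)\subseteq\gamma_{b\rest n}$ for every branch $b$ of $T$ and every $n$.
\end{itemize}

There is a club of $\eta<\pi$ such that for all $s\in T\cap{}^{<\omega}\eta$, we have $\gamma_s<\eta$, $G(s)\subseteq\eta$ and $\sup(W_s\cap\eta)=\eta$. Take $\delta$ such that this club includes $\ran(\eta_\delta)$. Define a branch $b$ by picking
$$b(n)\in W_{b\rest n}\cap[\eta_\delta(n),\eta_\delta(n+1)).$$
All values of $b\rest n$ are below $\eta_\delta(n)$. Hence $G(b\rest n)\subseteq\eta_\delta(n)$ and $\gamma_{b\rest n}<\eta_\delta(n)$. Since $\ran(b)\subseteq G_b$, it follows that $\sup G_b=\delta$ and $\min(G_b\setminus\eta_\delta(n))=b(n)\in S_{m(b\rest n)}$. Thus $d(G_b)(n)=m(b\rest n)$ for every $n$. \hfill$\square$

\subsection{Singular $\pi$}

Now no single regular cardinal below $\pi$ has room for all possible letters of the message. Each letter will be written at its own cardinal, together with the address of the next one.

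Let $Q\subseteq\pi$ be a set of nonzero limit ordinals, and $t\in{}^{<\omega}\pi$. A {\it $(Q,t)$-tree} is a set $T\subseteq{}^{<\omega}\pi$ of extensions of $t$ such that
\begin{itemize}
\item $t\in T$, and $T$ is closed under initial segments that extend $t$ ;
\item for all $s\in T$ and $q\in Q$, the set $\{\alpha<q:s^\frown\alpha\in T\}$ is cofinal in $q$.
\end{itemize}

\begin{Lem}\label{thin} Let $G$ be a hull function, and $T$ a $(Q,t)$-tree. Suppose that $\rho\in Q$ is a regular cardinal, $\rho\geq\tau$, $|Q|<\rho$, and all members of $Q$ above $\rho$ are regular cardinals. Let $S\subseteq E^\rho_\omega$ be stationary, and put $Q^\delta=(Q\setminus\{\rho\})\cup\{\delta\}$ for $\delta\in S$. Then there are $\delta\in S$ and a $(Q^\delta,t)$-tree $T'\subseteq T$ such that $G(s)\cap\rho\subseteq\delta$ for all $s\in T'$.
\end{Lem}

{\bf Proof.} For $\delta\in S$, the game $H_\delta$ starts at the node $t$. At a node $s$, player I names a pair $(q,\zeta)$ with $\zeta<q\in Q^\delta$, and II moves to a node $s^\frown\alpha\in T$ with $\zeta\leq\alpha<q$. II loses if she cannot move, or if $G(s)\cap\rho\not\subseteq\delta$ for some node $s$ of the play. Otherwise she wins. The game is determined. If II has a winning strategy in $H_\delta$, then the set $T'$ of all nodes that occur in plays following it is as desired.

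So suppose that for each $\delta\in S$, I has a winning strategy $\Sigma_\delta$ in $H_\delta$. A node records all earlier moves of II, so we may view $\Sigma_\delta$ as a function on $T$. For a large regular $\Omega$, take $M\prec H(\Omega)$ containing $G,T,Q,t,\rho$ and $\langle\Sigma_\varepsilon:\varepsilon\in S\rangle$, such that $M\cap\rho$ is an ordinal $\delta\in S$. Then $Q\subseteq M$.

We check that II can play against $\Sigma_\delta$ without leaving $M$. Let $s\in T\cap M$ and $\Sigma_\delta(s)=(q,\zeta)$.
\begin{itemize}
\item If $q\in Q\cap\rho$, then $q\subseteq M$, and any legal move will do.
\item If $q=\delta$, then $\zeta\in M$. By elementarity, there is $\alpha\in M\cap\rho=\delta$ with $\alpha\geq\zeta$ and $s^\frown\alpha\in T$.
\item If $q>\rho$, let $\zeta^*$ be the supremum of all $\xi$ such that $\Sigma_\varepsilon(s)=(q,\xi)$ for some $\varepsilon\in S$. Then $\zeta^*\in M$, and $\zeta\leq\zeta^*<q$ because $q$ is regular. By elementarity, there is $\alpha\in M$ with $\zeta^*\leq\alpha<q$ and $s^\frown\alpha\in T$.
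\end{itemize}
For each node $s$ of the resulting play, $G(s)\cap\rho$ is a bounded subset of $\rho$ that belongs to $M$, so it is included in $\delta$. Hence II defeats $\Sigma_\delta$, a contradiction. \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{decode} for singular $\pi$.} Put $\nu=\cf(\pi)$. Fix a strictly increasing sequence $\langle\rho_i:i<\nu\rangle$ of regular cardinals, cofinal in $\pi$, with $\rho_0>\max\{\nu,\tau\}$. For each $i$, partition $E^{\rho_i}_\omega$ into stationary sets $S^i_{j,\xi}$, where $j<\nu$ and $\xi<\rho_i$.

Given $y\subseteq\pi$, let $i_0=0$, and define $i_{n+1}$ and $\xi_n$ inductively by
\begin{equation}\label{read}
\sup(y\cap\rho_{i_n})\in S^{i_n}_{i_{n+1},\xi_n}.
\end{equation}
Put $d(y)=\langle\xi_{n+1}:n<\omega\rangle$. If the induction breaks down, let $d(y)$ be constantly $0$.

Now let $G$ and $m$ be given. We construct $b$ together with $i_n$, $\xi_n$, $\delta_n$ and $T_n$. At the start of stage $n$ we will have $b\rest n$, indices $i_0<\dots<i_n$, an ordinal $\xi_n<\rho_{i_n}$, ordinals $\delta_k\in E^{\rho_{i_k}}_\omega$ for $k<n$, and a $(Q_n,b\rest n)$-tree $T_n$, where
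$$Q_n=\{\delta_k:k<n\}\cup\{\rho_i:i_n\leq i<\nu\}.$$
Begin with $i_0=\xi_0=0$ and $T_0={}^{<\omega}\pi$.

At stage $n$, set $\xi_{n+1}=m(b\rest n)$, and choose $i_{n+1}>i_n$ with $\xi_{n+1}<\rho_{i_{n+1}}$. Lemma \ref{thin}, applied with $\rho=\rho_{i_n}$, yields $\delta_n\in S^{i_n}_{i_{n+1},\xi_n}$ and a $(Q_n^{\delta_n},b\rest n)$-tree $T_n'\subseteq T_n$ such that $G(s)\cap\rho_{i_n}\subseteq\delta_n$ for all $s\in T_n'$. Fix a cofinal map $h_n:\omega\to\delta_n$. Since $\delta_{n'}\in Q_n^{\delta_n}$, we can choose $b(n)$ so that
$$b\rest(n+1)\in T_n'\quad\mbox{and}\quad h_{n'}(n'')\leq b(n)<\delta_{n'}.$$
Let $T_{n+1}$ consist of the members of $T_n'$ that extend $b\rest(n+1)$. As $Q_{n+1}\subseteq Q_n^{\delta_n}$, the construction can go on.

For $r\geq n$ we have $b\rest r\in T_n'$, so $G_b\cap\rho_{i_n}\subseteq\delta_n$. On the other hand, $\ran(b)\cap\delta_n$ is cofinal in $\delta_n$. Hence $\sup(G_b\cap\rho_{i_n})=\delta_n$, and (\ref{read}) holds for $y=G_b$ and every $n$. Therefore $d(G_b)(n)=\xi_{n+1}=m(b\rest n)$. \hfill$\square$

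\section{The $\omega$-club filter}

We now prove Theorem \ref{main}. Take $\tau$, $\pi$ and a $(\tau,\pi)$-ferry $\varphi$ from Proposition \ref{ferry}, and $d$ from Theorem \ref{decode}. Note that $\pi^{\aleph_0}\geq u(\kappa,\lambda)^{\aleph_0}$.

\begin{Lem}\label{chain} Let $C$ be an $\omega$-club, and $w$ a function from the finite sequences of members of $P_\kappa(\lambda)$ to $\pi$. Then there is an increasing sequence $\langle a_n:n<\omega\rangle$ whose union $a$ lies in $C$ and satisfies
$$d(\varphi(a))=\langle w(a_0,\dots,a_n):n<\omega\rangle.$$
\end{Lem}

{\bf Proof.} By (a) and (c), we can choose $x_s\in C$ by induction on the length of $s\in{}^{<\omega}\pi$, so that $x_s\subseteq x_{s^\frown\alpha}$ and $\alpha\in\varphi(x_{s^\frown\alpha})$. Then $G(s)=\varphi(x_s)$ is a hull function. For $s$ of length $n$, put $m(s)=w(x_{s\rest0},\dots,x_{s\rest n})$. Let $b$ be given by Theorem \ref{decode}, and set $a_n=x_{b\rest n}$. The union $a$ of these sets is in $C$, and $\varphi(a)=G_b$ by (b). \hfill$\square$

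\subsection{Splitting}

{\bf Proof of Theorem \ref{main} (i).} For $r\in{}^\omega\pi$, Lemma \ref{chain} with $w(a_0,\dots,a_n)=r(n)$ shows that $\{a:d(\varphi(a))=r\}$ is $\omega$-stationary. These $\pi^{\aleph_0}$ sets partition $P_\kappa(\lambda)$. By Observation \ref{easy} (i), there cannot be more than $u(\kappa,\lambda)^{\aleph_0}$ pairwise disjoint $\omega$-stationary sets. \hfill$\square$

\subsection{Guessing}

{\bf Proof of Theorem \ref{main} (ii).} The inequality is necessary by Observation \ref{easy}. Conversely, assume it, so that $2^{<\kappa}\leq\pi^{\aleph_0}$.

Consider well-orderings of size less than $\kappa$ equipped with a finite list of subsets. They have at most $2^{<\kappa}$ isomorphism types, so there is an injection $e$ from the set of these types into ${}^\omega\pi$. Given $B\subseteq\lambda$ and an increasing sequence $\vec a=\langle a_n:n<\omega\rangle$ in $P_\kappa(\lambda)$, let $t_n$ be the type of
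$$(a_n,<,B\cap a_n,a_0,\dots,a_{n-1}),$$
and define $c(B,\vec a)\in{}^\omega\pi$ by $c(B,\vec a)(n)=e(t_{n'})(n'')$. This value depends only on $B$ and $a_0,\dots,a_n$, and the whole sequence $c(B,\vec a)$ determines every $t_n$.

\medskip

{\bf Claim.} If $\vec a$ and $\vec z$ have the same union $a$, and $c(B,\vec a)=c(B',\vec z)$, then $B\cap a=B'\cap a$.

\medskip

{\bf Proof of the claim.} For each $n$, there is an order isomorphism $p_n:a_n\to z_n$ that maps $B\cap a_n$ onto $B'\cap z_n$, and $a_k$ onto $z_k$ for $k<n$. Isomorphisms of well-orderings are unique, so $p_k\subseteq p_n$ for $k<n$. Thus $\bigcup_n p_n$ is an automorphism of $(a,<)$ that maps $B\cap a$ onto $B'\cap a$. It must be the identity, which proves the claim.

\medskip

For $a\in P_\kappa(\lambda)$, let $g_a=B\cap a$ if $d(\varphi(a))=c(B,\vec a)$ for some $B$ and some $\vec a$ with union $a$. By the claim, this is unambiguous. If there is no such pair, let $g_a=\emptyset$.

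Given $B\subseteq\lambda$ and an $\omega$-club $C$, take $w$ such that $w(a_0,\dots,a_n)=c(B,\vec a)(n)$ for all increasing $\vec a$ and all $n$. Lemma \ref{chain} provides $a\in C$ with $g_a=B\cap a$. \hfill$\square$

\section{Ordinary clubs}

\subsection{When size is all that matters}

By Theorem \ref{main}, $\diamondsuit_{\kappa,\lambda}$ holds whenever $2^{<\kappa}\leq u(\kappa,\lambda)^{\aleph_0}$. The converse does not follow as before, since Observation \ref{easy} (i) may fail for clubs. Indeed, starting from an $\omega_1$-Erd\H{o}s cardinal, Baumgartner \cite{Bau} found a model in which every club of $P_{\omega_2}(\omega_3)$ has size $\aleph_3^{\aleph_1}>\aleph_3^{\aleph_0}$. Such situations are handled by a diagonalization in the style of Bernstein.

\begin{Th}\label{clubs} Suppose that $2^{<\kappa}$ is regular or, more generally, that either $2^{<\kappa}\leq u(\kappa,\lambda)^{\aleph_0}$ or $\cf(2^{<\kappa})>u(\kappa,\lambda)$. Then the following are equivalent :
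\begin{enumerate}[\rm (i)]
\item $\diamondsuit_{\kappa,\lambda}$ holds.
\item $P_\kappa(\lambda)$ can be partitioned into $\lambda^{<\kappa}$ stationary sets.
\item Every club of $P_\kappa(\lambda)$ has size $\lambda^{<\kappa}$.
\end{enumerate}
\end{Th}

{\bf Proof.} (i) $\to$ (ii) follows from Observation \ref{easy} (ii), and (ii) $\to$ (iii) is immediate.

(iii) $\to$ (i) : By Theorem \ref{main}, we may assume that $\cf(2^{<\kappa})>u(\kappa,\lambda)$. Put $\chi=2^{<\kappa}$, so that $\chi=\lambda^{<\kappa}$. For $z\subseteq\lambda$ and $F:[z]^{<\omega}\to\lambda$, let $C(z,F)$ be the set of all $a\in P_\kappa(z)$ that are closed under $F$ and satisfy $a\cap\kappa\in\kappa$. Recall that the sets $C(\lambda,F)$ are clubs, and that every club includes one of them.

Call $(z,F,B)$ a {\it task} if $B\subseteq z\in P_\kappa(\lambda)$, $F:[z]^{<\omega}\to\lambda$ and $|C(z,F)|=\chi$. There are at most $\chi$ tasks. So we can inductively assign to each task $(z,F,B)$ a set $a\in C(z,F)$, distinct tasks receiving distinct sets, and put $g_a=B\cap a$. For the remaining $a$, put $g_a=\emptyset$.

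Let $F:[\lambda]^{<\omega}\to\lambda$ and $B\subseteq\lambda$. The club $C(\lambda,F)$ has size $\chi$, and it is the union of the sets $C(z,F\rest[z]^{<\omega})$ as $z$ ranges over a cofinal family of size $u(\kappa,\lambda)<\cf(\chi)$. Hence $(z,F\rest[z]^{<\omega},B\cap z)$ is a task for some $z$. The set $a$ assigned to it lies in $C(\lambda,F)$, and $g_a=B\cap a$. \hfill$\square$

\subsection{Heaven has nothing more to offer}

\begin{fact}\label{magidor} {\rm (Magidor \cite{Mag})} If $0^\sharp$ does not exist, then there are countably many finitary operations on $\lambda$ such that any subset of $\lambda$ closed under them is a countable union of constructible sets.
\end{fact}

\begin{Cor} Suppose that $0^\sharp$ does not exist. Then $u(\kappa,\lambda)^{\aleph_0}$ is the largest number of pairwise disjoint stationary subsets of $P_\kappa(\lambda)$, and $\diamondsuit_{\kappa,\lambda}$ holds if and only if $2^{<\kappa}\leq u(\kappa,\lambda)^{\aleph_0}$.
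\end{Cor}

{\bf Proof.} By GCH in $L$, the set $P_\kappa(\lambda)\cap L$ has size $\lambda$ if $\cf(\lambda)\geq\kappa$, and at most $\lambda^+$ otherwise. In either case its size is at most $u(\kappa,\lambda)$. So Fact \ref{magidor} gives a club of size at most $u(\kappa,\lambda)^{\aleph_0}$. Now use Theorem \ref{main} and Observation \ref{easy} (ii). \hfill$\square$

\section{Splitting every positive set}

So far only the whole space has been split. Proposition 4.10 of \cite{Earth} splits each positive set of the $\mu$-club filter into $u(\kappa,\lambda)$ pieces, provided the isomorphism holds. We show that when $\kappa$ is the successor of a regular cardinal $\nu$, and the scale lives on fewer than $\nu$ coordinates, good points of cofinality $\kappa$ are not needed.

\begin{Th}\label{local} Suppose that $\kappa=\nu^+$, where $\nu$ is regular, and that there is a scale of length $\rho$ with $|A|<\nu$. Let $J$ be a $\kappa$-complete, fine ideal on $P_\kappa(\lambda)$. Then every $Y\in J^+$ has $\rho$ pairwise disjoint subsets in $J^+$.
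\end{Th}

{\bf Proof.} The set $S$ of good points of cofinality $\nu$ is stationary in $\rho$. To see this, let $D\subseteq\rho$ be a club. By Fact \ref{good}, some limit point $\varepsilon$ of $D$ of cofinality $\kappa^{+4}$ is good, as witnessed by a set $X$. Below $\varepsilon$ there is a limit point $\delta$ of $X$ that lies in $D$ and has cofinality $\nu$. Then $X\cap\delta$ witnesses that $\delta\in S$.

Write each $a\in P_\kappa(\lambda)$ as an increasing union $\bigcup_{j<\nu}a^j$ of sets of size less than $\nu$. If $\ran(f_\alpha)\subseteq a$, then $\ran(f_\alpha)\subseteq a^j$ for some $j$. As $J$ is fine and $\kappa$-complete, for each $\alpha<\rho$ there is $j<\nu$ such that
$$Y^j_\alpha=\{a\in Y:\ran(f_\alpha)\subseteq a^j\}\in J^+.$$
Fix one $j$ that works for unboundedly many $\alpha$, and put $v(a)=\{\alpha<\rho:\ran(f_\alpha)\subseteq a^j\}$.

For $\delta\in S$, pick $\alpha_\delta\geq\delta$ with $Y^j_{\alpha_\delta}\in J^+$. By Observation \ref{bounded}, $v(a)\cap\delta$ is bounded in $\delta$ for every $a$. Since $\cf(\delta)<\kappa$, there is $\beta_\delta<\delta$ such that
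$$K_\delta=\{a\in Y^j_{\alpha_\delta}:v(a)\cap\delta\subseteq\beta_\delta\}\in J^+.$$
By Fodor's lemma, $\beta_\delta$ takes a constant value $\beta$ on a stationary set. This set has a subset $S'$ of size $\rho$ such that the intervals $[\delta,\alpha_\delta]$, for $\delta\in S'$, are pairwise disjoint. If $\delta\in S'$ and $a\in K_\delta$, then $\min(v(a)\setminus\beta)\in[\delta,\alpha_\delta]$. So the sets $K_\delta$, for $\delta\in S'$, are pairwise disjoint. \hfill$\square$

\begin{fact}\label{rep} Let $\kappa$ be a successor cardinal.
\begin{enumerate}[\rm (i)]
\item {\rm (Matsubara ; see \cite[Fact 4.9 (i)]{Earth})} Any $\kappa$-complete, fine ideal on $P_\kappa(\lambda)$ has $\lambda$ pairwise disjoint positive sets.
\item {\rm (\cite[Facts 3.4 and 3.5 (i)]{Earth})} If $u(\kappa,\lambda)>\lambda$, and the aleph function has no fixed point in $(\kappa,\lambda]$, then $u(\kappa,\lambda)$ is the length of a scale over some $\theta$ with $|A|=\cf(\theta)$.
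\end{enumerate}
\end{fact}

\begin{Cor} Suppose that $\kappa=\nu^+$, where $\nu$ is regular and uncountable, and that $\lambda<\kappa^{+\nu}$. Then for any $\kappa$-complete, fine ideal $J$ on $P_\kappa(\lambda)$, each member of $J^+$ splits into $u(\kappa,\lambda)$ members of $J^+$.
\end{Cor}

{\bf Proof.} If $u(\kappa,\lambda)=\lambda$, apply Fact \ref{rep} (i) to the restriction of $J$ to the given set. Otherwise use Fact \ref{rep} (ii) and Theorem \ref{local}, noting that every singular cardinal between $\kappa$ and $\kappa^{+\nu}$ has cofinality less than $\nu$. \hfill$\square$

\section{Still out of reach}

We have not settled the isomorphism problem of \cite{Earth} for $\kappa=\omega_2$ or $\omega_3$, nor the $\cov$ vs.\ $\pp$ problem. Theorem \ref{main} only shows that two basic questions about the $\omega$-club filter can be answered without them. Our games have length $\omega$, and give no analogue of that theorem for $\mu$-clubs with $\mu$ uncountable. Finally, we do not know whether the hypothesis on $2^{<\kappa}$ can be dropped from Theorem \ref{clubs}, or whether every stationary subset of $P_{\omega_1}(\aleph_\omega)$ splits into $\aleph_{\omega+1}$ stationary sets.

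\end{document}
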